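\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,esint,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eb}{\overline{\eta}}
\newcommand{\ve}{\varepsilon}

\title{The $\eta$-invariant of rough metrics,\\ connections and real embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the critical regularity for the $\eta$-invariant of a Dirac operator. In dimension $2m-1$ it exists, and satisfies the Atiyah-Patodi-Singer index formula, for all boundary values of continuous $W^{2,m}$ metrics and $W^{1,m}$ connections. After a logarithmic loss of regularity it can be infinite. For $n$-dimensional submanifolds of class $C^{1,\theta}$ the corresponding threshold is $\theta=n/(n+1)$.
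\end{abstract}

\section{Introduction}

Atiyah, Patodi and Singer \cite{APS} showed that on a manifold with boundary, the index of a Dirac operator differs from the integral of its index form by a number measuring the asymmetry of the boundary spectrum. We begin with the definition of this number.

Let $M$ be a closed Riemannian spin manifold of dimension $n=2m-1\geq3$, and let $D$ be its Dirac operator twisted by a Hermitian bundle $\mu$ with a unitary connection. For ${\rm Re}(s)>n$, put
\begin{align}\label{eta}
\eta(D,s)=\sum_{\lambda\neq0}\frac{\sgn\lambda}{|\lambda|^s}
=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{\frac{s-1}2}\Tr\left[De^{-tD^2}\right]dt,
\end{align}
where $\lambda$ runs over the eigenvalues of $D$. For smooth data, Bismut and Freed \cite{BF} proved that the trace is $O(t^{1/2})$ as $t\to0$ (see also \cite{P}). One may therefore define
\begin{align}\label{red}
\eb(D)=\tfrac12\left(\eta(D,0)+\dim\ker D\right).
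\end{align}

Modulo $\Z$, this spectral quantity is geometric. Bismut and Zhang \cite{BZ} described its behaviour under real embeddings by means of a Chern-Simons current. Zhang \cite{Z} derived a purely geometric formula for it, and Feng, Xu and Zhang \cite{FXZ} then proved the general embedding formula by geometric arguments.

The two sides of such formulas seem to need very different amounts of regularity. The geometric side makes sense once the data extend to a $2m$-manifold with curvature in $L^m$. In dimension three, for instance, the Chern-Simons functional is defined on $H^{1/2}$ connections. The spectral side rests on cancellations in a heat expansion whose length grows with $n$. For rough data there is no such expansion, and the obvious bound for the trace in (\ref{eta}) is $O(t^{-(n+1)/2})$. The difficulty arises even inside smooth manifolds. Ballmann, Br\"uning and Carron \cite[Section 5]{BBC} point out that the Dirac operators on the cross sections of their ends have only $C^1$ coefficients, so that their $\eta$-invariants may be undefined.

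One is thus led to ask whether the $\eta$-invariant exists at the regularity natural to its geometric counterpart. We prove that it does. The integral in (\ref{eta}) converges absolutely at $s=0$, and the Atiyah-Patodi-Singer formula holds, for the boundary values of all continuous $W^{2,m}$ metrics and $W^{1,m}$ connections (Theorems \ref{main} and \ref{aps}). For $n=3$ these are the continuous $H^{3/2}$ metrics and the $H^{1/2}$ connections. Just outside this class, $\eta(D,s)$ can be unbounded at $s=0$ (Theorem \ref{sharp}). We deduce that closed spin submanifolds of class $C^{1,\theta}$ have $\eta$-invariants when $\theta>n/(n+1)$, and that this exponent cannot be lowered in general (Theorem \ref{emb}).

The closest earlier results are of two kinds. Teleman \cite{Te} constructed the signature operator of a Lipschitz manifold, and Hilsum \cite{H} developed a version of $\eta$-theory for it which yields the index theorem for flat bundles. Our question is instead whether (\ref{eta}) itself converges. In another direction, \cite{AKM} and \cite{BMR} control functions of Dirac operators under rough changes of metric. Those estimates are in operator norm and do not detect cancellation in a trace.

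Our proof expands in the coefficients rather than in $t$. The local trace is a holomorphic function of the metric and the connection, and a reflection argument shows that it vanishes to order $m$ at flat data. It is therefore bounded by the $m$-th power of a local distance from flatness, and this power is integrable over all points and scales. The reflection argument descends from Gilkey's invariance theory \cite{G1} and from the count of momenta and polarizations used in the study of anomalies \cite{AW}.

The paper is arranged in the following way. Section 2 introduces the classes of data and states the results. Section 3 proves the existence theorem, and Section 4 proves the other theorems.

\section{Admissible pairs and the index formula at critical regularity}

Section \ref{2a} defines the rough Dirac operators. Section \ref{2b} states the existence theorem and the index formula. Section \ref{2c} treats optimality and embeddings.

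\subsection{Metrics and connections of critical regularity}\label{2a}

All manifolds and Hermitian bundles are smooth. Only the Riemannian metric $g$ and the unitary connection $\nabla^\mu=d+a$ are rough, and we call $(g,\nabla^\mu)$ a \emph{pair}. Throughout,
\begin{align}
n=2m-1\geq3,\qquad \alpha=1-\frac1m,\qquad\text{so that}\quad m(1+\alpha)=n.
\end{align}
The space $W^{\alpha,m}$ consists of the $b\in L^m$ with $\iint|b(x)-b(y)|^m|x-y|^{m-2n}dx\,dy<\infty$. The space $W^{1+\alpha,m}$ consists of the functions which lie in $W^{\alpha,m}$ together with their first derivatives.

A pair on $M$ is \emph{admissible} if
\begin{align}
g\in C^0\cap W^{1+\alpha,m},\qquad a\in W^{\alpha,m}.
\end{align}
A pair on a compact $2m$-manifold $Z$ with boundary $M$ has \emph{finite action} if $g\in C^0\cap W^{2,m}$ and $a\in W^{1,m}$. Both classes carry the topologies of these norms, and smooth pairs are dense in both.

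We use some standard facts on these spaces \cite{Tr}. There are embeddings $W^{\alpha,m}(M)\subset L^n$ and $W^{1,m}(Z)\subset L^{2m}$. The traces of $W^{1,m}(Z)$ and $W^{2,m}(Z)$ are $W^{\alpha,m}(M)$ and $W^{1+\alpha,m}(M)$. Mollification at a scale equal to the distance from $M$ gives a bounded extension to a collar, which is also bounded on $C^0$ and preserves smoothness. Hence the admissible pairs are exactly the boundary values of pairs of finite action. The Christoffel symbols of a pair of finite action depend continuously on it in $W^{1,m}$, and the curvatures do so in $L^m$. By extension and restriction, the Christoffel symbols of an admissible pair depend continuously on it in $W^{\alpha,m}$.

To define $D$ it suffices that $g\in C^0\cap W^{1,n}$ and $a\in L^n$. Identify the spinor bundles of different metrics as in \cite{BG}, and multiply spinors by the square root of the volume density. The coefficients of $D$ are then smooth in $(x,g)$, and its zeroth order part is affine in $(\partial g,a)$. By the Sobolev inequality, $D:H^1\to L^2$ is bounded and depends continuously on the pair in these norms.

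For smooth pairs near a given one, $\|\psi\|_{H^1}\leq C_0\|D\psi\|+C_1\|\psi\|$, where $C_0$ depends only on the ellipticity constants. By the Kato-Rellich theorem, the rough operator $D$ is self-adjoint with domain $H^1$. Its resolvent is norm continuous in the pair, and its eigenvalues, ordered by absolute value, satisfy $|\lambda_j|\geq cj^{1/n}-C$ locally uniformly.

\subsection{The $\eta$-invariant and the Atiyah-Patodi-Singer formula}\label{2b}

\begin{thm}\label{main}
For every admissible pair on $M$,
\begin{align}\label{conv}
\int_0^\infty\left|\Tr\left[De^{-tD^2}\right]\right|\frac{dt}{\sqrt t}<\infty .
\end{align}
Thus $\eta(D,s)$ is holomorphic for ${\rm Re}(s)>0$ and continuous for ${\rm Re}(s)\geq0$, and {\rm(\ref{red})} defines $\eb(D)$. For $c<0$, the function
\begin{align}
\eb_c(D)=\eb(D)+\#\{\text{eigenvalues of $D$ in }[c,0)\}
\end{align}
is continuous at each admissible pair for which $c$ is not an eigenvalue. In particular $\eb$ is continuous mod $\Z$.

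If $g\in C^{1,\sigma}$ and $a\in C^{0,\sigma}$ with $\alpha<\sigma<1$, then $\eta(D,s)$ is holomorphic for ${\rm Re}(s)>-m(\sigma-\alpha)$.
\end{thm}

Now let $Z$ be a compact spin $2m$-manifold with boundary $M$. We use the conventions of \cite{APS}: for product data, $D_Z^+=c(\partial_t)(\partial_t+D)$, where $t$ is the distance to $M$. A smooth inward vector field gives a splitting $TZ|_M=\R\oplus TM$.

\begin{thm}\label{aps}
Let $Z$ carry a pair of finite action, and let $P$ be the projection onto the non-negative spectrum of the boundary operator $D$. Then
$D_Z^+:\{\psi\in H^1(Z):P(\psi|_M)=0\}\to L^2(Z)$ is Fredholm, and
\begin{align}\label{index}
{\rm ind}\,D_Z^+=\int_Z\widehat A(TZ,\nabla')\ch(\mu,\nabla^\mu)-\eb(D).
\end{align}
Here $\nabla'$ is any $W^{1,m}$ connection on $TZ$ whose pull-back to $M$ is $d\oplus\nabla^{TM}$, with $\nabla^{TM}$ the Levi-Civita connection of $M$.
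\end{thm}

No product structure is assumed near $M$. Taking $Z$ to be a cylinder gives the variation formula.

\begin{cor}\label{var}
Let $D$ and $D'$ belong to two admissible pairs on $M$. Over $[0,1]\times M$, choose $W^{1,m}$ connections on $TM$ and $\mu$ which restrict to the connections of these pairs at $0$ and $1$ respectively. With the cylinder oriented as in the smooth case,
\begin{align}\label{cyl}
\eb(D')-\eb(D)\equiv\int_{[0,1]\times M}\widehat A(TM)\ch(\mu)\quad{\rm mod}\ \Z .
\end{align}
\end{cor}

\begin{Rem}
Suppose that the second pair is smooth and that $M\hookrightarrow X$ is a totally geodesic embedding for it, with $X$ closed, spin and odd dimensional. Let $(\xi_+,\xi_-,V)$ be a direct image of $\mu$, with Chern-Simons current $\gamma^{\xi,V}$. The theorem of \cite{BZ}, as stated in \cite[Theorem 2.1]{FXZ}, reads
\[
\eb(D')\equiv\eb(D^{\xi_+})-\eb(D^{\xi_-})-\int_X\widehat A(TX,\nabla^{TX})\gamma^{\xi,V}\quad{\rm mod}\ \Z .
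\]
By (\ref{cyl}), it extends to every admissible pair on $M$ at the cost of one absolutely convergent integral.
\end{Rem}

\subsection{Optimality and real embeddings}\label{2c}

Suppose that $\partial g$ and $a$ have modulus of continuity $O(d^\alpha|\log d|^{-\gamma})$ as $d\to0$. If $\gamma>1/m$, the double integral defining $W^{\alpha,m}$ converges and the pair is admissible. At $\gamma=1/m$ the conclusion of Theorem \ref{main} fails.

\begin{thm}\label{sharp}
On the torus $\R^n/\Z^n$, with a suitable spin structure, there are pairs such that $\partial g$ and $a$ have modulus of continuity $O(d^\alpha|\log d|^{-1/m})$, the function $\eta(D,s)$ is holomorphic for ${\rm Re}(s)>0$, and
\begin{align}
|\eta(D,s)|\to\infty\quad\text{as }s\downarrow0 .
\end{align}
One can take {\rm(i)} the flat metric and a connection on the trivial line bundle, or {\rm(ii)} when $n\equiv3\ {\rm mod}\ 4$, a metric with no twisting.
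\end{thm}

Let $\mu$ be a Hermitian bundle with a smooth unitary connection over an open set $\mathcal O\subset\R^N$, and let $\iota:M\to\mathcal O$ be an embedding of class $C^{1,\theta}$ with $\theta<1$. Its induced metric is in general only $C^{0,\theta}$. Define $\iota_t$, for $0<t\leq t_0$ with $t_0$ small, by convolving $\iota$ in charts with an even mollifier of scale $t$ and gluing with a partition of unity. Put $I(t,x)=\iota_t(x)$ and $G(t,x)=d\iota_t(T_xM)$. Let $\mathcal T$ be the tautological bundle of the Grassmannian, with its standard connection.

\begin{thm}\label{emb}
Let $\theta>n/(n+1)$. After a $C^1$ reparametrization of $M$, the pair induced by $\iota$ is of class $C^{1,2\theta-1}\times C^{0,2\theta-1}$. Its Dirac operator $D_\iota$ has an $\eta$-function holomorphic at $0$, and
\begin{align}\label{gauss}
\eb(D_{\iota_{t_0}})-\eb(D_\iota)\equiv\int_{(0,t_0]\times M}G^*\widehat A(\mathcal T)\,I^*\ch(\mu)\quad{\rm mod}\ \Z,
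\end{align}
the integral being absolutely convergent.

If $n\equiv3\ {\rm mod}\ 4$ and $\theta<n/(n+1)$, some Euclidean space contains an $n$-torus of class $C^{1,\theta}$ whose $\eta$-function is unbounded as $s\downarrow0$.
\end{thm}

\begin{Rem}
An isometry between $C^{1,2\theta-1}$ metrics is $C^2$ \cite{Ta}, so the spectrum of $D_\iota$ does not depend on the reparametrization. By Nash's embedding theorem, the result applies to submanifolds of any smooth Riemannian manifold. In particular it covers the twisted spin Dirac operators of closed $C^2$ hypersurfaces, such as the cross sections in \cite{BBC}. We do not treat the endpoint $\theta=n/(n+1)$, nor discontinuous metrics.
\end{Rem}

\section{A proof of Theorem \ref{main}}

Put $f(\lambda)=\lambda e^{-\lambda^2}$ and $\Theta(r)=\Tr f(rD)$. Then
\begin{align}\label{mellin}
\eta(D,s)=\frac2{\Gamma(\frac{s+1}2)}\int_0^\infty r^s\,\Theta(r)\frac{dr}r,
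\end{align}
and (\ref{conv}) says that $\Theta$ is integrable for $dr/r$. Since $\Theta$ decays exponentially at infinity, only small $r$ matters.

In Section \ref{3a} we study a local trace on $\R^n$ as a holomorphic function of the coefficients. In Section \ref{3b} we show that it vanishes to order $m$ at flat data. Section \ref{3c} turns this into an integrable bound, and Section \ref{3d} transfers the bound to $M$.

\subsection{A holomorphic trace on Euclidean space}\label{3a}

Consider functions $u=(h,b)$ on $\R^n$, with $b=(h'_1,\dots,h'_n,a_1,\dots,a_n)$. Here $h$ and $h'_i$ are complex symmetric $n\times n$ matrices, and the $a_i$ are complex matrices of size ${\rm rk}\,\mu$. Let $\mathcal B$ be the Banach space of such functions with the norm
\begin{align}
\|u\|=\|h\|_{L^\infty}+\sup_x\|b\|_{L^n(B(x,1))}.
\end{align}
Call $u$ \emph{holonomic} if $h'_i=\partial_ih$. Call it \emph{real} if $h,h'_i$ are real and the $a_i$ are skew-Hermitian.

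A small real holonomic $u$ defines a pair $(g,d+a)$ with $g=1+h$. In the frame $g^{-1/2}\partial_i$, and on half-densities, its Dirac operator is
\begin{align}
D_u=\sum_iE_i(h)\partial_i+E_0(h)b,
\end{align}
where the $E_i$ are holomorphic near $h=0$ and the last term is linear in $b$. We use this formula to define $D_u$ for every small $u\in\mathcal B$.

Let $\mathcal C$ be the positively oriented boundary of $\{|z|\leq1\}\cup\{|\arg z|\geq3\pi/4\}$. For self-adjoint $D$,
\begin{align}\label{contour}
f(D)=\frac{m!}{2\pi i}\int_{\mathcal C}e^zD(D^2+z)^{-m-1}dz .
\end{align}
We take this as the definition of $f(D_u)$. With $\zeta=i\sqrt z$, the operator $D(D^2+z)^{-m-1}$ is the average of two products of $2m+1$ resolvents $(D\pm\zeta)^{-1}$. On $\mathcal C$ one has $|\zeta|\geq1$ and $|{\rm Im}\,\zeta|\geq|\zeta|/3$.

Let $w(x)=\exp(-\delta\sqrt{1+|x|^2})$, and define a weaker norm on $\mathcal B$ by
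\begin{align}
|(h,b)|_w=\|wh\|_{L^n}+\|wb\|_{L^{n/2}} .
\end{align}

\begin{lemma}\label{hol}
There are $\ve_0,\delta>0$ with the following property. For each bounded compactly supported function $\chi$, the function $F_\chi(u)=\Tr[\chi f(D_u)]$ is bounded and holomorphic on $\|u\|<2\ve_0$. For $\|u\|\leq\ve_0$ and $1\leq j\leq m$,
\begin{align}\label{multi}
\left|F_\chi^{(j)}(u)[v_1,\dots,v_j]\right|\leq C|v_1|_w\|v_2\|\cdots\|v_j\| .
\end{align}
The constants are uniform for $|\chi|\leq1_{B(0,1)}$.
\end{lemma}

{\it Proof.} Let $p$ be $2$ or $2n/(n+2)$, so that $1<p<n$. By Mikhlin's theorem, $(D_0\pm\zeta)^{-1}:L^p\to W^{1,p}$ is bounded uniformly on $\mathcal C$. For $0\leq k\leq2m+3$, the Sobolev inequality on unit balls shows that
\[
w^kD_uw^{-k}-D_0:W^{1,p}\to L^p
\]
has norm $O(\|u\|+\delta)$, and this operator is holomorphic in $u$. If $\ve_0$ and $\delta$ are small, a Neumann series therefore defines $R_k=(w^kD_uw^{-k}\pm\zeta)^{-1}:L^p\to W^{1,p}$ consistently for both $p$, with uniform bounds. Moreover
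\begin{align}\label{shift}
w^{k+1}R_0=(wR_k)w^k .
\end{align}

Since $2m>n$, the operator $w(1-\Delta)^{-1/2}$ lies in the Schatten class $S_{2m}$ \cite[Theorem 4.1]{S}. Hence $wR_k$ is bounded and holomorphic with values in $S_{2m}$. Write $\chi=(\chi w^{-2m-3})w^{2m+3}$, and use (\ref{shift}) to place one factor $w$ before each resolvent in (\ref{contour}). H\"older's inequality for Schatten classes shows that $\chi f(D_u)$ is bounded and holomorphic in trace norm.

The derivative of the integrand in a direction $v=(\dot h,\dot b)$ is a sum of products of $2m$ resolvents and one block $R_0VR_0$, where
\[
|V\psi|\leq C\left(|\dot h|\,|\partial\psi|+|\dot h|\,|b\psi|+|\dot b|\,|\psi|\right).
\]
Here $|b\psi|$ stands for $|b||\psi|$, whose $L^2$ norm is at most $C\|\psi\|_{H^1}$. By the H\"older and Sobolev inequalities, $w\cdot w^kVw^{-k}$ maps $H^1$ to $L^{2n/(n+2)}$ with norm at most $C|v|_w$. Each $R_k$ maps this last space into $W^{1,2n/(n+2)}\subset L^2$.

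Distribute the weights as before, now also placing one before $V$. The block then has norm at most $C|v|_w$ on $L^2$, and the other $2m$ factors are bounded in $S_{2m}$. Thus $|F'_\chi(u)v|\leq C|v|_w$ for $\|u\|<2\ve_0$. Cauchy's inequalities in the directions $v_2,\dots,v_j$ give (\ref{multi}).\ \ Q.E.D.

\medskip
Fix $q$ with $\frac{mn}{m+1}<q<n$, and define $q^*$ by $\frac1{q^*}=\frac1q-\frac1n$. Then $q>m$ and $q^*>mn$. Put $B_i=B(0,2^i)$.

\begin{lemma}\label{power}
There is $\delta'>0$ such that, for $\|u\|\leq\ve_0$, $|\chi|\leq1_{B_0}$ and $v=(h,b)\in\mathcal B$,
\begin{align}
\left|F_\chi^{(m)}(u)[v,\dots,v]\right|\leq C\Big(\sum_{i\geq0}e^{-\delta'2^i}\big(\|h\|_{L^{q^*}(B_i)}+\|b\|_{L^q(B_i)}\big)\Big)^m .
\end{align}
\end{lemma}

{\it Proof.} Put $\mathcal N(v)=|v|_w^{1/m}\|v\|^{1-1/m}$. By symmetry, any argument in (\ref{multi}) may carry the weak norm. The geometric mean of these $m$ bounds is
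\[
|F_\chi^{(m)}(u)[v_1,\dots,v_m]|\leq C\,\mathcal N(v_1)\cdots\mathcal N(v_m).
\]
Tile $\R^n$ by unit cubes $Q$ with centres $x_Q$. Split $(0,b)$ into its restrictions to the sets $E=Q\cap\{2^k\leq|b|<2^{k+1}\}$, $k\in\Z$, and split $(h,0)$ in the same way according to $|h|$. The partial sums are bounded in $\mathcal B$ and converge to $v$ in $|\cdot|_w$. By (\ref{multi}) we may expand multilinearly, and it remains to bound the sum of $\mathcal N$ over the pieces.

A piece of $b$ has
\[
\mathcal N\leq Cw(x_Q)^{1/m}2^k|E|^{\frac{m+1}{mn}},\qquad |E|\leq\min\left(1,2^{-kq}\|b\|_{L^q(Q)}^q\right).
\]
Since $q>mn/(m+1)$, the sum over $k$ is at most $Cw(x_Q)^{1/m}\|b\|_{L^q(Q)}$. A piece of $h$ has $\mathcal N\leq Cw(x_Q)^{1/m}2^k|E|^{1/(mn)}$. Since $q^*>mn$, these sum to at most $Cw(x_Q)^{1/m}\|h\|_{L^{q^*}(Q)}$. Summing over $Q$ proves the lemma.\ \ Q.E.D.

\subsection{Cancellation at flat data}\label{3b}

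We say that $F$ \emph{vanishes to order $m$} at $u$ if $F_\chi^{(j)}(u)[v_1,\dots,v_j]=0$ for all $\chi$, all $0\leq j<m$ and all holonomic $v_1,\dots,v_j$.

By mollifying and cutting off $h$ and $a$, one writes any holonomic $v$ as the $|\cdot|_w$-limit of a $\|\cdot\|$-bounded sequence of smooth, compactly supported holonomic elements. Each of these is in turn such a limit of holonomic trigonometric polynomials: extend it with a large period and truncate its Fourier series. By (\ref{multi}) and complex linearity, it suffices to test the vanishing on the real elements of either class.

\begin{lemma}\label{parity}
$F$ vanishes to order $m$ at $0$.
\end{lemma}

{\it Proof.} We may assume that each $v_i$ is a real plane wave of one of the two forms
\[
h=(\xi_i\otimes\xi_i)\cos(k_i\cdot x+c_i),\quad a=0,\qquad\text{or}\qquad h=0,\quad a=(\xi_i\otimes T_i)\cos(k_i\cdot x+c_i),
\]
with $k_i,\xi_i\in\R^n$ and $T_i$ skew-Hermitian. As $2j\leq2m-2<n$, some unit vector $\nu$ is orthogonal to all the $k_i$ and $\xi_i$.

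Let $u=\sum\tau_iv_i$ with small real $\tau_i$. Since $\chi f(D_u)$ is always of trace class, $F_\chi(u)=\int\chi K$ for a locally integrable function $K$. The pair $u$ is invariant under translations along $\nu$, and hence so is $K$. In particular $K\circ S=K$, where $S$ is the reflection in $\nu^\perp$.

On the other hand, $S$ is an orientation reversing isometry of $1+h$ which preserves the connection. Its lift to spinors, through Clifford multiplication by $\nu$, anticommutes with $D_u$. As $f$ is odd, $K\circ S=-K$. Hence $F_\chi(u)=0$, and we differentiate in $\tau_1,\dots,\tau_j$.\ \ Q.E.D.

\begin{lemma}\label{flat}
There is $\ve_1>0$ such that, for all complex constants $h_0,b_0$ of size at most $\ve_1$, one can find a smooth holonomic $u^0=(h^0,b^0)$ with $\|u^0\|\leq\ve_0$, at which $F$ vanishes to order $m$, and with
\begin{align}\label{jet}
h^0(0)=h_0,\qquad|b^0(x)-b_0|\leq C|b_0|^2|x| .
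\end{align}
\end{lemma}

{\it Proof.} Write $g_0=1+h_0$ and $b_0=(h'_i,a_i)$. Let $\Gamma^l_{ij}$ be the Christoffel symbols of the $1$-jet $(g_0,h'_i)$. The quadratic vector field $X^l=\frac12\sum\Gamma^l_{ij}x^ix^j$ satisfies $g_0\,dX+(dX)^Tg_0=\sum x^ih'_i$. Fix $\phi\in C_c^\infty(\R^n)$ equal to $1$ on $B_0$. For $R\geq1$, put
\begin{gather*}
\Phi(x)=x+\phi(x/R)X(x),\qquad\Psi(x)=\exp\Big(\phi(x/R)\sum x^ia_i\Big),\\
1+h^0=(d\Phi)^Tg_0\,d\Phi,\qquad a^0=\Psi^{-1}d\Psi,\qquad b^0=(\partial h^0,a^0).
\end{gather*}
For fixed $R$, this defines a holomorphic map $(h_0,b_0)\mapsto u^0\in\mathcal B$ on the domain $|h_0|<2\ve_1$, $|b_0|<2\ve_1/R$. One has $\|u^0\|\leq C\ve_1$ and $|b^0|\leq C|b_0|$, and (\ref{jet}) holds for $|x|\leq R$. These constants do not depend on $R$.

Take $\ve_1$ small, and suppose first that the parameters are real. Then $g_0^{1/2}\Phi$ is a diffeomorphism and $\Psi$ is unitary, and together they carry $u^0$ to $0$. If $v$ is real, holonomic, smooth and compactly supported, they carry $u^0+v$ to an element $\tilde v$ of the same kind, which is linear in $v$. By naturality of the Dirac operator, $F_\chi(u^0+\tau v)=F_{\tilde\chi}(\tau\tilde v)$ for small real $\tau$, where $\tilde\chi$ is the transported function. By Lemma \ref{parity}, $F$ vanishes to order $m$ at $u^0$. By analytic continuation, this remains true for complex parameters.

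Finally choose $R=\ve_1/|b_0|$, or $R=1$ if $b_0=0$. For $|x|\geq R$ we have $|b^0-b_0|\leq C|b_0|\leq C\ve_1^{-1}|b_0|^2|x|$.\ \ Q.E.D.

\subsection{An integrable bound for the local trace}\label{3c}

Let $b_r(x)$ be the mean of $b$ over $B(x,r)$, and put
\begin{gather}
\omega(x,r)=r\Big(\fint_{B(x,r)}|b-b_r(x)|^q\Big)^{1/q},\qquad\rho(x,r)=r|b_r(x)|,\\
e_b(x,r)=\rho(x,r)^2+\sum_{i\geq0}8^{-i}\omega(x,2^ir).
\end{gather}
The number $e_b(x,r)$ measures the distance from flatness near $x$ at scale $r$.

\begin{prop}\label{local}
There is $\ve_2>0$ with the following property. Let $u=(h,b)$ be holonomic, not necessarily real, with $\|u\|\leq\ve_2$. Let $0<r\leq1$, and let $\phi$ have compact support with $|\phi|\leq1$. Then
\begin{align}\label{key}
\left|\Tr[\phi f(rD_u)]\right|\leq Cr^{-n}\int_{{\rm dist}(x,\,{\rm supp}\,\phi)<1}e_b(x,r)^m\,dx .
\end{align}
\end{prop}

{\it Proof.} Since $\phi=|B(0,r)|^{-1}\int\phi1_{B(x,r)}dx$, it suffices to prove that $|\Tr[\chi f(rD_u)]|\leq Ce_b(x,r)^m$ whenever $|\chi|\leq1_{B(x,r)}$. A translation and a dilation conjugate $rD_u$ to the operator defined by $y\mapsto(h(x+ry),\,rb(x+ry))$. This element is holonomic and has norm at most $\|u\|$. So we may assume that $x=0$ and $r=1$.

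Let $h_0,b_0$ be the means of $h,b$ over $B_0$, and write $\rho=|b_0|$ and $\omega_i=\omega(0,2^i)$. For small $\ve_2$, Lemma \ref{flat} provides $u^0$. With $v=u-u^0$, Taylor's formula gives
\begin{align}\label{taylor}
F_\chi(u)=\int_0^1\frac{(1-\tau)^{m-1}}{(m-1)!}F_\chi^{(m)}(u^0+\tau v)[v,\dots,v]\,d\tau .
\end{align}
The means of $b$ over $B_0$ and $B_i$ differ by at most $C2^{in}\omega_i$. Together with (\ref{jet}), this gives
\[
\|b-b^0\|_{L^q(B_i)}\leq C2^{Ci}(\omega_i+\rho^2).
\]
Linear functions have mean zero on $B_0$, so (\ref{jet}) also shows that the mean of $h-h^0$ over $B_0$ is $O(\rho^2)$. The gradient of $h-h^0$ is part of $b-b^0$. By the Sobolev-Poincar\'e inequality, $\|h-h^0\|_{L^{q^*}(B_i)}$ therefore obeys a bound of the same form. Insert both bounds in Lemma \ref{power}, and use (\ref{taylor}) and $e^{-\delta'2^i}2^{Ci}\leq C'8^{-i}$.\ \ Q.E.D.

\medskip
The next lemma is a form of the description of Besov spaces by oscillations \cite[Section 3.5]{Tr}. We include a proof.

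\begin{lemma}\label{besov}
For $b\in W^{\alpha,m}(\R^n)$,
\begin{align}
\int_0^\infty\!\!\int_{\R^n}e_b(x,r)^m\frac{dx\,dr}{r^{n+1}}\leq C\left(\|b\|_{W^{\alpha,m}}^m+\|b\|_{W^{\alpha,m}}^{2m}\right).
\end{align}
\end{lemma}

{\it Proof.} Write $\|\cdot\|_p$ for the $L^p$ norm of the measure $r^{-n-1}dx\,dr$. Replacing $r$ by $2^ir$ in a function multiplies this norm by $2^{in/p}$. Put
\[
\beta(x,r)=r\fint_{B(x,r)}\fint_{B(x,r)}|b(y)-b(y')|\,dy\,dy' .
\]
Jensen's inequality and Fubini's theorem give $\|\beta\|_m\leq C\|b\|_{W^{\alpha,m}}$. Since $\beta\leq C\|b\|_{L^n}$, the same bound holds for $\|\beta\|_{2m}$.

Telescoping over larger balls gives $\rho(x,r)\leq C\sum_{i\geq1}2^{-i}\beta(x,2^ir)$. As $n<2m$, it follows that $\|\rho\|_{2m}\leq C\|\beta\|_{2m}$.

For $\omega$ we telescope over smaller balls. For $k\geq0$, put $t=2^{-k}r$ and
\[
J_k(x,r)=\Big(t^{-n}\int_{B(x,2r)}\beta(y,2t)^mdy\Big)^{1/m}.
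\]
By Fubini's theorem $\|J_k\|_m\leq C\|\beta\|_m$, uniformly in $k$. We have $\beta(y,t)\leq C\beta(y',2t)$ when $|y-y'|\leq t$. On $B(x,r)$, the function $\beta(\cdot,t)$ is therefore at most $CJ_k$, and its $L^m$ norm is at most $Ct^{n/m}J_k$. As $q>m$, its $L^q$ norm there is at most $Ct^{n/q}J_k$.

Now $|b_{t/2}(y)-b_t(y)|\leq C\beta(y,t)/t$, and $|b_r(y)-b_r(x)|\leq C\beta(x,2r)/r$ for $y\in B(x,r)$. Hence
\[
\omega(x,r)\leq C\beta(x,2r)+C\sum_{k\geq0}2^{-k(n/q-1)}J_k(x,r).
\]
Since $q<n$, we get $\|\omega\|_m\leq C\|\beta\|_m$. The lemma follows because $2^{n/m}<8$.\ \ Q.E.D.

\subsection{Proof of existence and continuity}\label{3d}

\begin{lemma}\label{loc}
Let $g\in C^0\cap W^{1,n}$ and $a\in L^n$ on $M$. Suppose that in a chart $U$, with a unitary frame of $\mu$, the pair agrees with a real holonomic $u$ satisfying $\|u\|\leq\ve_0$. Then, for $\phi\in C_c(U)$ and $0<r\leq1$,
\begin{align}
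\Tr[\phi f(rD)]-\Tr[\phi f(rD_u)]=O(r),
\end{align}
locally uniformly in the pair for these norms.
\end{lemma}

{\it Proof.} Over $U$, the two operators are identified by a unitary matrix function which is smooth in $(x,g)$, and hence preserves $H^1$. Choose $\chi_1,\chi_2\in C_c^\infty(U)$ with $\chi_1=1$ on ${\rm supp}\,\phi$ and $\chi_2=1$ near ${\rm supp}\,\chi_1$. The resolvents $R=(rD\pm\zeta)^{-1}$ and $R'=(rD_u\pm\zeta)^{-1}$ are uniformly bounded, and $\|R\|_{S_{2m}}\leq C/r$ by the eigenvalue bound of Section \ref{2a}. Also
\[
R\chi_2-\chi_2R'=-rR\,c(d\chi_2)R',\qquad[\chi_1,R]=rR\,c(d\chi_1)R .
\]

Let $\Pi$ and $\Pi'$ be corresponding products of resolvents in (\ref{contour}). Then $\phi(\Pi\chi_2-\chi_2\Pi')$ is a sum of terms $-r\phi\Pi_1c(d\chi_2)\Pi_2'$, with $\Pi_1$ a non-empty product of resolvents on $M$. Since $\phi\chi_1=\phi$ and $\chi_1d\chi_2=0$, we may replace $\Pi_1$ by its $2m$-fold commutator with $\chi_1$. Each term of this commutator contains $2m$ factors $rc(d\chi_1)$ and more than $2m$ resolvents, so its trace norm is bounded. Thus $\phi(\Pi\chi_2-\chi_2\Pi')\chi_2$ is $O(r)$ in trace norm. Take its trace and integrate over $\mathcal C$.\ \ Q.E.D.

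\medskip
We can now prove Theorem \ref{main}. Near a point of $M$, choose coordinates in which $g=1+h$ and $h(0)=0$. Multiply $h$ and $a$ by a standard cut-off function supported in a small ball $B$ about $0$. The resulting real holonomic element $u$ has norm at most
\[
C\left(\|h\|_{L^\infty(B)}+\|(\partial h,a)\|_{L^n(B)}\right),
\]
which is less than $\ve_2/2$ for small $B$. Its component $b$ lies in $W^{\alpha,m}(\R^n)$. Cover $M$ by finitely many charts on which such cut-offs equal $1$. A partition of unity, Lemma \ref{loc} and Proposition \ref{local} give
\begin{align}\label{global}
|\Theta(r)|\leq Cr+Cr^{-n}\sum_{\rm charts}\int e_b(x,r)^mdx,\qquad0<r\leq1,
\end{align}
where each integral is over a bounded set. Lemma \ref{besov} now proves (\ref{conv}).

In the H\"older case, $e_b(x,r)=O(r^{1+\sigma})$. Then $\Theta(r)=O(r^{m(\sigma-\alpha)})$, and the last assertion follows from (\ref{mellin}).

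For continuity, let admissible pairs, indexed by $k$, converge to the given one. For large $k$, (\ref{global}) holds with the same charts and constants, and $b^{(k)}\to b$ in $W^{\alpha,m}$. Since $e_{b^{(k)}}\leq2e_b+2e_{b^{(k)}-b}$, Lemma \ref{besov} gives
\begin{align}\label{tail}
\lim_{\ve\to0}\ \limsup_{k\to\infty}\int_0^\ve|\Theta_k(r)|\frac{dr}r=0 .
\end{align}
If $c<0$ is not an eigenvalue, computing the part $r\geq\ve$ of (\ref{mellin}) yields
\begin{align}
2\eb_c(D)=\frac2{\sqrt\pi}\int_0^\ve\Theta(r)\frac{dr}r+\sum_\lambda\big(\sgn(\lambda-c)-{\rm erf}(\ve\lambda)\big).
\end{align}
For fixed $\ve$ the sum is continuous in the pair, because the eigenvalues vary continuously and grow uniformly. Together with (\ref{tail}), this completes the proof of Theorem \ref{main}.\ \ Q.E.D.

\section{Proofs of Theorems \ref{aps}, \ref{sharp} and \ref{emb}}

We treat the index formula in Section \ref{4a}, the examples in Section \ref{4b}, and embeddings in Section \ref{4c}.

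\subsection{Proof of the index formula}\label{4a}

For smooth pairs of product form, (\ref{index}) is the theorem of \cite{APS}. Any smooth pair can be deformed to product form without changing the pair on $M$. The index does not change, and by Stokes' theorem neither does the integral. So (\ref{index}) holds for all smooth pairs (compare \cite{G2}).

Let smooth pairs, indexed by $k$, converge to the given pair of finite action. Identify their spinor bundles through isometries of $TZ$ which depend smoothly on $(x,g)$ and preserve $TM$. Then $D_{Z,k}^+\to D_Z^+$ and $D_k\to D$ in the norm of operators $H^1\to L^2$. Choose $c<0$ such that $D$ has no eigenvalue in $[c,0)$. Let $P_k$ be the spectral projection of $D_k$ for $[c,\infty)$, and let $\mathcal D_k$ and $\mathcal D$ be the subspaces of $H^1(Z)$ defined by $P_k$ and $P$.

We first show that these domains converge. Put $T_k=D_k-c$ and $T=D-c$. For large $k$ these are uniformly invertible maps $H^1\to L^2$. By interpolation and duality, the norms $\||T_k|^{\pm1/2}\cdot\|$ are uniformly equivalent to those of $H^{\pm1/2}$. We have
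\[
2(P_k-P)=\sgn T_k-\sgn T=\frac1\pi\int_\R(T_k+it)^{-1}(T-T_k)(T+it)^{-1}dt
\]
in the weak sense. The Cauchy-Schwarz inequality and the spectral theorem give
\[
2|\langle(P_k-P)\psi,\psi'\rangle|\leq\|(T-T_k)T^{-1}\|\ \||T|^{1/2}\psi\|\ \||T_k|^{-1/2}\psi'\| .
\]
Hence $P_k\to P$ in operator norm on $H^{1/2}(M)$.

Let $\mathcal E:H^{1/2}(M)\to H^1(Z)$ be a bounded extension operator. The maps $Q_k\psi=\psi-\mathcal EP_k(\psi|_M)$ are projections onto $\mathcal D_k$, and they converge in norm to a projection onto $\mathcal D$. Thus $Q_k:\mathcal D\to\mathcal D_k$ is an isomorphism for large $k$, and
\begin{align}\label{normlim}
D_{Z,k}^+Q_k|_{\mathcal D}\to D_Z^+|_{\mathcal D}\quad\text{in norm}.
\end{align}

Next we use the integrated Lichnerowicz formula
\[
\|\nabla_k\psi\|^2=\|D_{Z,k}^+\psi\|^2-\int_Z\langle\mathcal R_k\psi,\psi\rangle+\int_M\langle D_k\psi,\psi\rangle-\frac12\int_MH_k|\psi|^2 .
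\]
Here $\mathcal R_k$ is linear in the curvatures, and $H_k$ is the trace of the second fundamental form. For $\psi\in\mathcal D_k$, the term containing $D_k$ is non-positive.

The $\mathcal R_k$ converge in $L^m(Z)$, the $H_k$ in $L^n(M)$, and the connection coefficients in $L^{2m}(Z)$. So each is, uniformly in $k$, the sum of a bounded function and a function of arbitrarily small norm. The Sobolev and trace inequalities allow us to absorb the small parts, and we get
\[
\|\psi\|_{H^1}\leq C\left(\|D_{Z,k}^+\psi\|+\|\psi\|\right),\qquad\psi\in\mathcal D_k,
\]
with $C$ independent of $k$. By (\ref{normlim}), the same estimate holds for $D_Z^+$ on $\mathcal D$. This operator therefore has closed range and finite dimensional kernel.

The index, with values in $\Z\cup\{-\infty\}$, is locally constant on such operators. Hence $D_Z^+|_{\mathcal D}$ is Fredholm, and for large $k$
\begin{align}\label{indk}
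{\rm ind}\,D_Z^+|_{\mathcal D}={\rm ind}\,D_{Z,k}^+|_{\mathcal D_k}=\int_Z\widehat A(TZ,\nabla'_k)\ch(\mu,\nabla_k^\mu)-\eb_c(D_k).
\end{align}
Here $\nabla'_k$ is any smooth connection with boundary value $d\oplus\nabla_k^{TM}$. These boundary values converge in $W^{\alpha,m}$. By approximating $\nabla'$ smoothly and correcting with the extension operator of Section \ref{2a}, we can arrange that $\nabla'_k\to\nabla'$ in $W^{1,m}$. The curvatures then converge in $L^m$, so the integrals converge. By Theorem \ref{main}, $\eb_c(D_k)\to\eb_c(D)=\eb(D)$, and (\ref{indk}) gives (\ref{index}).\ \ Q.E.D.

\subsection{Pairs with infinite $\eta$-invariant}\label{4b}

We use lacunary series, as in the examples for distributional Jacobians in \cite{BN}. Give the torus a spin structure for which the flat Dirac operator is invertible. Let $(\mathsf h,\mathsf b)$ be smooth, real, holonomic and $\Z^n$-periodic, with $\mathsf h=0$ in case (i) and with connection part $\mathsf a=0$ in case (ii).

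In case (i), let $\vartheta^0=\mathsf a$. In case (ii), let $\vartheta^0$ be the matrix of linearized Christoffel forms $\frac12\sum_l(\partial_l\mathsf h_{ij}+\partial_j\mathsf h_{il}-\partial_i\mathsf h_{jl})dx^l$. Let $\mathcal P$ be the symmetric $m$-linear form giving the part of degree $2m$ of $\ch$ in case (i), and of $\widehat A$ in case (ii). We include in $\mathcal P$ the orientation sign of (\ref{cyl}).

We claim that $(\mathsf h,\mathsf b)$ can be chosen so that
\begin{align}
\kappa=\int\mathcal P(\vartheta^0,d\vartheta^0,\dots,d\vartheta^0)\neq0 .
\end{align}
It suffices to show that the polarization of $\kappa$ is non-zero. Evaluate it on the complex waves $\xi_je^{2\pi ik_j\cdot x}$, respectively $(\xi_j\otimes\xi_j)e^{2\pi ik_j\cdot x}$, where $k_j\in\Z^n$ and $\sum_{j=1}^mk_j=0$. In case (i), the result is a non-zero multiple of
\[
\det(\xi_1,k_2,\xi_2,\dots,k_m,\xi_m).
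\]
In case (ii), the exact part $\frac12d\mathsf h$ of $\vartheta^0$ drops out, and there is the further factor $\mathcal P(\xi_1\wedge k_1,\dots,\xi_m\wedge k_m)$.

This factor is non-zero when all $\xi_j=e_2$ and the $k_j$ are non-zero multiples of $e_1$. Indeed $m$ is even, so the coefficient of $x^m$ in $(x/2)/\sinh(x/2)$ does not vanish. Both factors are thus non-zero polynomials on the space $\sum k_j=0$. Their product is non-zero at some integer point, which proves the claim.

Let $\ve>0$ be small, let $L\geq2$ be an integer, and put
\begin{align}
c_k=\ve k^{-1/m},\qquad u_K=\sum_{k=1}^Kc_k\left(L^{-k(1+\alpha)}\mathsf h(L^kx),\ L^{-k\alpha}\mathsf b(L^kx)\right),\qquad u=\lim_{K\to\infty}u_K .
\end{align}
Splitting the series where $L^k$ is about $1/d$ shows that $u$ has the stated modulus of continuity. All components of $u$ and $u_K$ are uniformly $O(\ve)$. So the Dirac operators of these pairs, and of the segments between them, have a common spectral gap at $0$.

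{\it Step 1: the smooth invariants diverge.} Put $\Lambda=L^K$. Let $\vartheta$ and $\Omega$ be the connection and curvature forms along $u_{K-1}+\tau(u_K-u_{K-1})$, $0\leq\tau\leq1$. Then
\begin{align*}
\partial_\tau\vartheta&=c_K\Lambda^{-\alpha}\left(\vartheta^0(\Lambda x)+O(\ve)\right),\\
\Omega&=c_K\Lambda^{1/m}\left(\tau(d\vartheta^0)(\Lambda x)+O(\ve+L^{-1/m})\right),
\end{align*}
where $\Lambda x$ is substituted in the coefficients, and the constants do not depend on $K,L,\ve$. For the second line, note that the quadratic terms in the curvature are $O(\ve^2)$, that $c_K\Lambda^{1/m}\geq\ve$, and that $\sum_{k<K}c_kL^{k/m}\leq CL^{-1/m}c_K\Lambda^{1/m}$.

No eigenvalue crosses $0$, so (\ref{cyl}) holds in $\R$. Since $\alpha=(m-1)/m$, the powers of $\Lambda$ cancel, and
\[
\eb(u_K)-\eb(u_{K-1})=m\int_0^1\!\!\int\mathcal P(\partial_\tau\vartheta,\Omega,\dots,\Omega)\,d\tau
=\frac{\ve^m}K\left(\kappa+O(\ve+L^{-1/m})\right).
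\]
Fix $\ve$ small and $L$ large. Then $\eb(u_K)$ tends to $+\infty$ or to $-\infty$.

{\it Step 2: comparison of traces.} Let $\Theta$ and $\Theta_K$ belong to $u$ and $u_K$. By Lemma \ref{loc}, we may estimate them by applying (\ref{key}) to the periodic lifts, with an error $O(r)$ uniform in $K$.

The $b$-components of $u$ and $u_K$ are uniformly bounded in $C^{0,\alpha}$. Hence $e_b=O(r^{1+\alpha})$ and $\Theta(r)=O(1)$, so $\eta(D,s)$ is holomorphic for ${\rm Re}(s)>0$. The $b$-component of $u_K$ has gradient $O(\Lambda^{1/m})$. For it, $e_b=O(r^2\Lambda^{1/m})$, and so
\begin{align}\label{low}
\Theta_K(r)=O(r\Lambda),\qquad0<r\leq1 .
\end{align}

Now let $\Lambda^{-1}\leq r\leq1$, and consider $u_K+z(u-u_K)$ for complex $|z|\leq(r\Lambda)^\alpha$. The second summand is uniformly $O(\ve r^\alpha)$. So these elements have norm at most $\ve_2$, and they still satisfy $e_b=O(r^{1+\alpha})$. By (\ref{key}), their local traces are bounded holomorphic functions of $z$. The Schwarz lemma gives
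\begin{align}\label{high}
\Theta(r)-\Theta_K(r)=O\left((r\Lambda)^{-\alpha}+r\right).
\end{align}

Put $A(r)=\int_r^\infty\Theta(t)\,dt/t$. By (\ref{low}), (\ref{high}) and the spectral gap, $A(L^{-K})=\sqrt\pi\,\eb(u_K)+O(1)$. As $\Theta$ is bounded, Step 1 shows that $A(r)$ tends to $+\infty$ or to $-\infty$ as $r\to0$. The same is then true, as $s\downarrow0$, of
\[
\int_0^1r^s\Theta(r)\frac{dr}r=-A(1)+s\int_0^1r^{s-1}A(r)\,dr .
\]
By (\ref{mellin}), this proves Theorem \ref{sharp}.\ \ Q.E.D.

\subsection{Embeddings of class $C^{1,\theta}$}\label{4c}

The exponent $2\theta$ below reflects the familiar quadratic gain for mollified immersions (compare \cite{CDS}). We obtain it by making the smoothings move in the normal direction.

The standard estimates for mollifiers give $\iota_t\to\iota$ in $C^1$, together with
\[
\partial^j\iota_t=O(t^{1+\theta-j})\quad(j\geq2),\qquad\partial^j\partial_t\iota_t=O(t^{\theta-j})\quad(j\geq0).
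\]
Write $\partial_t\iota_t=d\iota_t(X_t)+\nu_t$ with $\nu_t$ normal. Then $\partial^jX_t$ and $\partial^j\nu_t$ are $O(t^{\theta-j})$. Let $\Phi_t$ be the flow of $-X_t$ with $\Phi_{t_0}={\rm Id}$. Since $t^{\theta-1}$ is integrable, $\Phi_t$ converges in $C^1$ to a diffeomorphism $\Phi_0$ as $t\to0$.

Put $\jmath_t=\iota_t\circ\Phi_t$, and let $g_t$ be its induced metric. The velocity of $\jmath_t$ is normal, so $\partial_tg_t=-2\Phi_t^*\langle\nu_t,{\rm II}_t\rangle$, where ${\rm II}_t$ is the second fundamental form of $\iota_t$. Norms of covariant derivatives may be computed before pulling back by $\Phi_t$. This gives
\begin{align}
|\nabla^j\partial_tg_t|_{g_t}=O(t^{2\theta-1-j}),\qquad j=0,1,2 .
\end{align}

In fixed charts, the Christoffel symbols of $g_t$ therefore satisfy $\partial_t\Gamma_t=O(t^{2\theta-2})$. As $\theta>1/2$, they are bounded, and it follows that $\partial\partial_t\Gamma_t=O(t^{2\theta-3})$. For $t\leq t'$ we obtain
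\[
\Gamma_t-\Gamma_{t'}=O(t'^{\,2\theta-1}),\qquad\partial\Gamma_{t'}=O(t'^{\,2\theta-2}).
\]
To compare nearby points $x,y$, take $t'=\max(t,|x-y|)$. This shows that $\Gamma_t$ is bounded in $C^{0,2\theta-1}$, and hence that $g_t$ is bounded in $C^{1,2\theta-1}$. Both $\partial^2\jmath_t$ and $\partial_t\partial\jmath_t$ are $O(t^{\theta-1})$, so the same argument bounds $\jmath_t$ in $C^{1,\theta}$.

Identify $\jmath_t^*\mu$ with $\jmath_{t_0}^*\mu$ by parallel transport along straight segments. The connection forms are then smooth functions of $(x,\jmath_t,d\jmath_t)$, so they are bounded in $C^{0,\theta}$. Thus the pair induced by $\iota\circ\Phi_0$ has the stated regularity, and it is the limit of the pairs induced by $\jmath_t$ in $C^{1,\sigma}\times C^{0,\sigma}$ for each $\sigma<2\theta-1$.

The hypothesis $\theta>n/(n+1)$ says exactly that $2\theta-1>\alpha$. By Theorem \ref{main}, $\eta(D_\iota,s)$ is holomorphic at $0$, and $\eb(D_{\iota_t})=\eb(D_{\jmath_t})\to\eb(D_\iota)$ mod $\Z$.

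On each slice, the connection of $G^*\mathcal T$ is the Levi-Civita connection of $\iota_t$. Apply (\ref{cyl}) on $[t,t_0]\times M$. Since $dI$ is bounded and $dG=O(t^{\theta-1})$, the integrand is $O(t^{(n+1)(\theta-1)})$. This is integrable at $0$, and (\ref{gauss}) follows on letting $t\to0$.

Finally, K\"all\'en \cite{K} proved that a metric of class $C^{1,\alpha}$ on a closed manifold is induced by a $C^{1,\theta}$ embedding into a Euclidean space, for every $\theta<(1+\alpha)/2$. Here $(1+\alpha)/2=n/(n+1)$. Applying this to the metric of Theorem \ref{sharp}(ii) completes the proof of Theorem \ref{emb}.\ \ Q.E.D.

\end{document}
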